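\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]

\title[Exact Lifshitz asymptotics]{Exact Lifshitz asymptotics for the
  random displacement model at fixed disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We compute the Lifshitz asymptotics, including the constant, of the
  random displacement model on $\R^d$, $d\geq2$, when the
  displacements range over a cube of fixed size. The single site
  potential is reflection symmetric, or close to such a potential. The
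  Lifshitz exponent is $d/2$; it was only known to be at least $1/2$.
  We obtain the same exponent for the symmetric generalized alloy type
  models of Klopp and Nakamura, and for radial potentials with any
  symmetric set of displacements.
  \vskip.5cm
  \par\noindent\textsc{R\'esum\'e.}
  Nous calculons l'asymptotique de Lifshitz, constante comprise, du
  mod\`ele de d\'eplacements al\'eatoires \`a d\'esordre fix\'e, pour
  un potentiel de simple site sym\'etrique ou presque sym\'etrique.
  L'exposant de Lifshitz vaut $d/2$. Il en va de m\^eme pour les
  mod\`eles d'alliage g\'en\'eralis\'es sym\'etriques.
\end{abstract}
\setcounter{section}{-1}
\maketitle

\section{Introduction}
Let $d\geq2$. Our main object is the operator
\begin{equation}
  \label{eq:H}
  H_\omega=-\Delta+p+\sum_{\gamma\in\Z^d}q(\cdot-\gamma-\omega_\gamma)
\end{equation}
on $L^2(\R^d)$, under the following standing assumptions.
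\begin{description}
\item[(H.0.1)] The functions $p$ and $q$ are real and bounded, $p$ is
  $\Z^d$-periodic, and $q$ vanishes outside a cube $[-\rho,\rho]^d$.
\item[(H.0.2)] The vectors $\omega_\gamma$ are independent and have
  the same law $\mu$, whose support $K\subset\R^d$ is compact.
\end{description}
Let $\Sigma$ be the almost sure spectrum of $H_\omega$ and $N$ its
integrated density of states (see~\cite{PF}). We want to know how fast
$N$ vanishes at $\inf\Sigma$. Here is a special case of our answer.

\begin{Th}
  \label{th:0}
  Let $p=0$. Let $q\neq0$ be smooth, of fixed sign, even in each
  coordinate and supported in $[-r,r]^d$, where $r<1/4$. Set
  $m=1/2-r$. If $\mu$ is the uniform law on $[-m,m]^d$, then, as
  $\eps\downarrow0$,
  \[
  \log N(\inf\Sigma+\eps)\sim-d\,\kappa\,\eps^{-d/2}|\log\eps|.
  \]
  If $\mu$ is the uniform law on the corners $\{-m,m\}^d$, then
  \[
  \log N(\inf\Sigma+\eps)\sim-(d\log2)\,\kappa\,\eps^{-d/2}.
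  \]
  The constant $\kappa>0$ is given by~\eqref{eq:kappa} in terms of the
  effective mass of a $2\Z^d$-periodic operator.
\end{Th}

For monotonous models, the exponent $d/2$ predicted by Lifshitz is
classical (see~\cite{KS,Me,PF}). The constant is known as well for
Poisson potentials and for lattice models (see~\cite{DV,Sz,An,BK}).

The operator~\eqref{eq:H} is not monotonous in $\omega$, and much less
is known about it. For symmetric $q$, Baker, Loss and
Stolz~\cite{BLS1,BLS2} showed that the energy is lowest when the
potentials gather in clusters of $2^d$. They also found that Lifshitz
tails can fail when $d=1$. For $d\geq2$, the best available estimate is
\begin{equation}
  \label{eq:old}
  \limsup_{\eps\downarrow0}
  \frac{\log|\log N(\inf\Sigma+\eps)|}{\log\eps}\leq-\frac12 .
\end{equation}
Klopp and Nakamura~\cite{KN2} proved it for finitely supported $\mu$
and for symmetric generalized alloy type models. Klopp, Loss, Nakamura
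and Stolz~\cite{KLNS} extended it to general $\mu$ in their proof of
localization; see also the survey~\cite{KLNS2}. As they point out,
\eqref{eq:old} is weaker than the classical Lifshitz tail. To our
knowledge, the true exponent has remained unknown in both families of
models.

The exponent $d/2$ was obtained for non monotonous models in two cases
where a single value of $\omega_\gamma$ is preferred at each site. One
is the non critical sign-indefinite alloy model~\cite{KN1}. The other
is the model~\eqref{eq:H} with weak displacements, treated by Ghribi
and Klopp~\cite{GK}; their hypothesis fails when $p=0$, and when $p$
and $q$ are symmetric.

We borrow the main idea of~\cite{GK}. It is to bound
$H_\omega-\inf\Sigma$ from above and from below, in the sense of
forms, by monotonous models whose potential measures the distance from
$\omega$ to the optimal configuration. Two changes are needed. First,
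there are now $2^d$ optimal configurations, so the comparison is made
after division by a random weight, patched together from their ground
states. Second, to get the constant, the two bounds must have the same
kinetic term where the configuration is ordered. The resulting
inequality is stable under perturbation. Hence our results also cover
an open set of potentials that have no symmetry and may overlap.

\section{The main results}
Let $C_\gamma=\gamma+(-1/2,1/2)^d$ be the cell of $\gamma\in\Z^d$. For
an integer $L\geq1$, let $\Lambda_L=(-1/2,L-1/2)^d$, and let
$H_{\omega,L}$ be the Dirichlet restriction of $H_\omega$ to
$\Lambda_L$. Then
\[
N(E)=\lim_{L\to\infty}L^{-d}\,\mathbb E\,
\#\{\text{eigenvalues of }H_{\omega,L}\text{ in }(-\infty,E)\}.
\]
By superadditivity, this limit is also the supremum over $L$. We write
$\tau_j$ for the reflection that changes the sign of the $j$-th
coordinate, and $\mathbf e_j$ for the $j$-th basis vector.

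\subsection{The assumptions}
Fix a real function $q_0\in C^\infty(\R^d)$, even in each coordinate
and supported in $[-r,r]^d$, where $r<1/2$ and $r\leq\rho$. Let
$\cG=[r-1/2,1/2-r]^d$. For $a\in\cG$, let $e(a)$ be the lowest Neumann
eigenvalue of $-\Delta+q_0(\cdot-a)$ on $C_0$, and $\varphi_a$ the
positive normalized eigenfunction. We assume:
\begin{description}
\item[(H.1)] The function $e$ does not vanish identically on $\cG$.
\item[(H.2)] One has $\cC:=\{-m,m\}^d\subset K\subset[-m,m]^d$, where
  either $0<m<1/2-r$, or $m=1/2-r$ and $r<1/4$.
\item[(H.3)] One has $\|p\|_\infty+\|q-q_0\|_\infty\leq\delta_0$, where
  $\delta_0=\delta_0(q_0,m,\rho)>0$ is the constant of
  Theorem~\ref{th:red}.
\end{description}
The model of~\cite{KLNS} is the case $p=0$, $q=q_0$, $m=1/2-r$,
$r<1/4$.

We use one result from~\cite[Section~2]{KLNS}. Under (H.1), the
function $e$ is smooth and even in each coordinate, and
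\begin{equation}
  \label{eq:mono}
  a_j\,\partial_je(a)<0\quad\text{whenever }a_j\neq0 .
\end{equation}
This holds in the interior of $\cG$, and on all of $\cG$ if $r<1/4$.

\subsection{The results}
\subsubsection{The infimum of the almost sure spectrum}
For $\sigma\in\{-1,1\}^d$, define a configuration $\omega^\sigma$ by
\[
\omega^\sigma_\gamma=\big(m\,\sigma_j(-1)^{\gamma_j}\big)_{1\leq j\leq d}.
\]
The $2^d$ operators $H_{\omega^\sigma}$ are $2\Z^d$-periodic and are
translates of one another. Let $E_*$ be the bottom of their spectrum.
Let $\psi_\sigma>0$ be the $2\Z^d$-periodic solution of
$H_{\omega^\sigma}\psi_\sigma=E_*\psi_\sigma$ such that
$\psi_\sigma^2$ has mean value one.

\begin{Th}
  \label{th:inf}
  Assume (H.0)--(H.3). Then $\inf\Sigma=E_*$. The configurations
  $\omega^\sigma$ are the only periodic $\omega\in K^{\Z^d}$ for which
  the spectrum of $H_\omega$ begins at $E_*$.
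\end{Th}
\noindent In the symmetric model, this result is due
to~\cite{BLS1,BLS2}.

\subsubsection{The Lifshitz asymptotics}
Define a positive definite symmetric matrix $A$ by
\begin{equation}
  \label{eq:A}
  Az\cdot z=\min_\chi\ 2^{-d}\int_{[0,2]^d}\psi_\sigma^2\,|z+\nabla\chi|^2,
\end{equation}
where $\chi$ runs over the $2\Z^d$-periodic functions in
$H^1_{\rm loc}$. This is the inverse effective mass of
$H_{\omega^\sigma}$ at $E_*$, and it does not depend on $\sigma$. Let
$B_d$ be the unit ball of $\R^d$ and $\lambda_d$ its lowest Dirichlet
eigenvalue. Set
\begin{equation}
  \label{eq:kappa}
  \kappa=|B_d|\,\lambda_d^{d/2}\sqrt{\det A}.
\end{equation}
The law $\mu$ enters through the function
\[
h(\eta)=-2^{-d}\sum_{c\in\cC}\log\mu\big(\{a:\ |a-c|\leq\eta\}\big).
\]
It is finite and non increasing on $(0,\infty)$. For $\eta<m$, the
$2^d$ balls are disjoint, so $h(\eta)\geq d\log2$ by concavity of the
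logarithm.

\begin{Th}
  \label{th:main}
  Assume (H.0)--(H.3). For every $\delta\in(0,1)$ there is $T\geq1$
  such that, for all small $\eps>0$,
  \[
  (1-\delta)\,\kappa\,\eps^{-d/2}h(T\eps)\leq-\log N(E_*+\eps)
  \leq(1+\delta)\,\kappa\,\eps^{-d/2}h(\eps/T).
  \]
  In particular, if $h$ is slowly varying at $0$, then
  \[
  \log N(E_*+\eps)\sim-\kappa\,\eps^{-d/2}h(\eps).
  \]
\end{Th}
\noindent No regularity of $\mu$ is required. For the two laws of
Theorem~\ref{th:0}, one has $h(\eta)\sim d|\log\eta|$ and
$h(\eta)=d\log2$ respectively, for small $\eta$.

\subsubsection{The Lifshitz exponent in other symmetric models}
Consider now
\begin{equation}
  \label{eq:gen}
  H_\omega=-\Delta+\sum_{\gamma\in\Z^d}v_{\omega_\gamma}(\cdot-\gamma),
\end{equation}
where the $\omega_\gamma$ are independent with law $\mu$ and
$K=\operatorname{supp}\mu$ is compact, in one of the following two
cases.
\begin{description}
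\item[(A)] $K$ is a metric space, and $a\mapsto v_a\in L^\infty(C_0)$
  is continuous. Each $v_a$ is real, even in each coordinate, and
  extended by zero outside $C_0$.
\item[(B)] $v_a=q_0(\cdot-a)$, where $q_0$ is radial and satisfies
  (H.1). The set $K\neq\{0\}$ lies in the interior of $\cG$ and is
  invariant under every $\tau_j$.
\end{description}
Case (A) is the generalized alloy type model of~\cite{KN2} with
bounded, fully symmetric potentials; a symmetric periodic background
can be absorbed into $v_a$. It includes the critical case left aside
in~\cite{KN1}. Case (B) includes the uniform laws on a ball and on a
sphere.

Let $e(a)$ be the lowest Neumann eigenvalue of $-\Delta+v_a$ on $C_0$,
and let $e_*=e(a_*)$ be its minimum on $K$. Let $\cC_*$ be $\{a_*\}$
in case (A), and the orbit of $a_*$ under the reflections in case (B).
Set
\[
h_*(\eps)=1+\max_{c\in\cC_*}
\big|\log\mu(\{a:\ \|v_a-v_c\|_\infty\leq\eps/2\})\big|.
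\]

\begin{Th}
  \label{th:exp}
  In both cases $\inf\Sigma=e_*$, and there is $C>1$ such that one of
  the following alternatives holds for all small $\eps>0$.
  \begin{enumerate}
  \item For all $L$ and all $\omega\in K^{\Z^d}$, the lowest Neumann
    eigenvalue of $H_\omega$ on $\Lambda_L$ is $e_*$. Then
    \[
    C^{-1}\eps^{d/2}\leq N(e_*+\eps)\leq C\eps^{d/2}.
    \]
  \item Otherwise,
    \[
    C^{-1}\eps^{-d/2}\leq-\log N(e_*+\eps)\leq C\eps^{-d/2}h_*(\eps).
    \]
  \end{enumerate}
  In case (B), the second alternative always holds.
\end{Th}
\noindent A criterion for the presence of Lifshitz tails in case (A)
was given in~\cite{KN2}. The new point is the exponent. It equals
$d/2$ as soon as $h_*(\eps)=\eps^{-o(1)}$, for instance when $K$ is
finite.

\subsection{The scope of the assumptions}
If $q_0\neq0$ has a fixed sign, then $e(a)$ has the same strict sign,
so (H.1) holds. Thus Theorem~\ref{th:0} follows from
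Theorems~\ref{th:inf} and~\ref{th:main}. By~\cite{BLS1}, (H.1) can
fail only if $\varphi_a$ is constant near $\partial C_0$.

Assumption (H.3) restricts the asymmetry of the potential. It does not
restrict the size of $q_0$ or of the displacements. We prove nothing
for potentials that are far from symmetric, and we do not identify the
constant in Theorem~\ref{th:exp}.

\section{The reduction to a monotonous model}
We state the comparison inequality and deduce Theorems~\ref{th:inf}
and~\ref{th:main} from it. Throughout, $c$ and $C$ denote positive
constants that do not depend on $\omega$.

\subsection{The reduction procedure}
Let $\omega$ be a configuration with values in $[-m,m]^d$. Let
$\bar\omega_\gamma\in\cC$ be a corner closest to $\omega_\gamma$, ties
being broken by a fixed rule. The \emph{phase} of $\gamma$ is the
unique $s_\gamma\in\{-1,1\}^d$ such that
$\omega^{s_\gamma}_\gamma=\bar\omega_\gamma$. Note that
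\begin{equation}
  \label{eq:phase}
  s_{\gamma+\mathbf e_j}=s_\gamma\iff
  \bar\omega_{\gamma+\mathbf e_j}=\tau_j\bar\omega_\gamma .
\end{equation}
Set $D_\beta=|\omega_\beta-\bar\omega_\beta|$ if the phase is constant
on $\{\gamma:|\gamma-\beta|_\infty\leq1\}$, and
$D_\beta=1+|\omega_\beta-\bar\omega_\beta|$ otherwise. Fix an integer
$n_0\geq\rho+3$ and define a bounded potential $\xi\geq0$ by
\[
\xi(x)=\xi_\gamma:=\sum_{|\beta-\gamma|_\infty\leq n_0}D_\beta
\qquad\text{for }x\in C_\gamma .
\]
Next, fix $0\leq\theta\in C_c^\infty((-1,1)^d)$ with
$\sum_\gamma\theta(\cdot-\gamma)=1$, and define the weight
\[
\Phi=\sum_{\gamma\in\Z^d}\theta(\cdot-\gamma)\,\psi_{s_\gamma}.
\]
The functions $\Phi$, $1/\Phi$, $\nabla\Phi$ and $\Delta\Phi$ are
bounded uniformly in $\omega$. If $\xi_\gamma<1$, the phase is
constant within distance $n_0$ of $\gamma$, and
$\Phi=\psi_{s_\gamma}$ on $C_\gamma$. For $g\in H^1(\R^d)$, let
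\[
Q(g)=\langle\Phi g,(H_\omega-E_*)\Phi g\rangle
\]
in the sense of forms.

\begin{Th}
  \label{th:red}
  Assume (H.0)--(H.2). There are $\delta_0,c,C>0$, depending only on
  $q_0$, $m$ and $\rho$, with the following property. If
  $\|p\|_\infty+\|q-q_0\|_\infty\leq\delta_0$, then, for all $\omega$
  with values in $[-m,m]^d$ and all $g\in H^1(\R^d)$,
  \begin{equation}
    \label{eq:red}
    \int\Big(\frac{\Phi^2|\nabla g|^2}{1+C\xi}+c\,\xi|g|^2\Big)
    \leq Q(g)\leq
    \int\Big((1+C\xi)\Phi^2|\nabla g|^2+C\xi|g|^2\Big).
  \end{equation}
\end{Th}
\noindent This is the analogue of~\cite[Theorem~2.1]{GK}. We prove it
in section~\ref{sec:red}.

\subsection{Finite volumes and homogenization}
Let $E_L(\omega)$ be the lowest eigenvalue of $H_{\omega,L}$. For even
$L$ and $E$ in a bounded set, one has
\begin{equation}
  \label{eq:br}
  L^{-d}\,\PP(E_L<E)\leq N(E)\leq C\,\PP\big(E_L<E+C_dL^{-2}\big),
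\end{equation}
where $C_d$ depends only on $d$. The first inequality holds because
$N$ is a supremum. For the second, choose smooth functions $J_z$
supported in $z+\Lambda_L$, $z\in(L/2)\Z^d$, with $\sum J_z^2=1$ and
$\sum|\nabla J_z|^2\leq C_dL^{-2}$. The map $f\mapsto(J_zf)_z$ is an
isometry, and
\[
\langle f,H_\omega f\rangle\geq
\sum_z\langle J_zf,H_\omega J_zf\rangle-C_dL^{-2}\|f\|^2 .
\]
By the min-max principle, $N(E)$ is at most $(L/2)^{-d}$ times the
expected number of eigenvalues of $H_{\omega,L}$ below
$E+C_dL^{-2}$. This number never exceeds $CL^d$, which
gives~\eqref{eq:br}. The same proof applies to~\eqref{eq:gen}.

We need two standard facts on periodic homogenization
(see~\cite[Chapters~1 and~5]{JKO}). Let $\chi_j$ be a minimizer
in~\eqref{eq:A} for $z=\mathbf e_j$. For real $u\in C_c^\infty(\R^d)$,
set
\[
g_R(x)=u(x/R)+R^{-1}\sum_j\chi_j(x)\,(\partial_ju)(x/R).
\]
The first fact is that, as $R\to\infty$,
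\begin{equation}
  \label{eq:hom1}
  R^{-d}\!\int\psi_\sigma^2g_R^2\to\int u^2,\qquad
  R^{2-d}\!\int\psi_\sigma^2|\nabla g_R|^2\to\int A\nabla u\cdot\nabla u .
\end{equation}
The second is that, if $u_i\rightharpoonup u$ in $H^1((0,1)^d)$,
$\ell_i\to\infty$ and $x_0$ is fixed, then
\begin{equation}
  \label{eq:hom2}
  \liminf_{i\to\infty}\int_{(0,1)^d}\psi_\sigma^2(x_0+\ell_ix)\,
  |\nabla u_i|^2\geq\int_{(0,1)^d}A\nabla u\cdot\nabla u .
\end{equation}

For even $\ell$, we call \emph{$\ell$-blocks} the cubes
$z+\Lambda_\ell$ with $z\in\ell\Z^d$.

\begin{Le}
  \label{le:cell}
  Let $t\in(0,1)$. If $\ell$ is even and large enough, then, for every
  $\ell$-block $B$, every $\sigma$ and every real $g\in H^1(B)$,
  \[
  \int_B\psi_\sigma^2|\nabla g|^2\geq t\,|B|\,Az\cdot z,
  \qquad\text{where }z=\frac1{|B|}\int_B\nabla g .
  \]
\end{Le}
\begin{proof}
  By periodicity we may take $B=\Lambda_\ell$. Suppose that the
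  inequality fails for one $\sigma$ along a sequence
  $\ell_i\to\infty$. Rescale the corresponding functions to functions
  $u_i$ on $(0,1)^d$, of mean zero, whose mean gradients satisfy
  $Az_i\cdot z_i=1$. The $u_i$ are bounded in $H^1$, and a subsequence
  has a weak limit $u$. By~\eqref{eq:hom2} and Jensen's inequality,
  $t\geq\int A\nabla u\cdot\nabla u\geq1$, a contradiction.
\end{proof}

\subsection{The lower bound on the density of states}
\label{sec:low}
Fix $\sigma$ and $\delta\in(0,1)$. The ellipsoid
$U=\{x:A^{-1}x\cdot x<1\}$ has volume $|B_d|\sqrt{\det A}$, and the
lowest Dirichlet eigenvalue of $-\operatorname{div}A\nabla$ on $U$ is
$\lambda_d$. Choose a real $u\in C_c^\infty(U)$ with $\int u^2=1$ and
$\int A\nabla u\cdot\nabla u\leq(1+\delta)\lambda_d$. Let
$R^2=(1+3\delta)\lambda_d/\eps$. Translate $g_R$ by a vector of
$2\Z^d$ so that its support lies in a cube $\Lambda_L$ with $L$ even
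and $L\leq CR$.

Let $S$ be the set of sites of all $2$-blocks that lie within
$|\cdot|_\infty$-distance $n_0+2$ of this support. Then
$\#S\leq(1+o(1))|U|R^d$. With $\eta=\eps/T$, the event
\[
|\omega_\beta-\omega^\sigma_\beta|\leq\eta\quad\text{for all }\beta\in S
\]
has probability $e^{-h(\eta)\#S}$. On this event, $\Phi=\psi_\sigma$
and $\xi\leq C\eta$ on the support of $g_R$. The upper bound
in~\eqref{eq:red} and~\eqref{eq:hom1} then give
\[
E_L-E_*\leq\frac{Q(g_R)}{\|\Phi g_R\|^2}
\leq\Big(\frac{1+\delta}{1+3\delta}+\frac CT+o(1)\Big)\eps<\eps,
\]
provided $T$ is large and $\eps$ is small. By~\eqref{eq:br},
\[
-\log N(E_*+\eps)\leq
\big((1+3\delta)^{d/2}+o(1)\big)\,\kappa\,\eps^{-d/2}h(\eps/T)+d\log L .
\]
Since $\delta$ is arbitrary and $h(\eps/T)\geq d\log2$, this proves
the second inequality of Theorem~\ref{th:main}.

\subsection{The characterization of the infimum}
We prove Theorem~\ref{th:inf}. By~\eqref{eq:red}, $H_\omega\geq E_*$
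for all $\omega\in K^{\Z^d}$. By section~\ref{sec:low}, $N(E)>0$ for
$E>E_*$. Hence $\inf\Sigma=E_*$.

Let $\omega$ be periodic and suppose that the spectrum of $H_\omega$
begins at $E_*$. Let $\psi>0$ be the periodic ground state. Take
$0\neq u\in C_c^\infty(\R^d)$ and define $g$ by
$\Phi g=\psi\,u(\cdot/R)$. Then
\[
Q(g)=\int\psi^2|\nabla[u(\cdot/R)]|^2=O(R^{d-2}).
\]
On the other hand, $\xi$ is periodic, so $\int\xi|g|^2\geq cR^d$ for
large $R$ unless $\xi\equiv0$. By~\eqref{eq:red}, $\xi\equiv0$. This
means that $\omega=\omega^\sigma$ for some $\sigma$.\qed

\subsection{The upper bound on the density of states}
For $\eta<1$, call a block \emph{$\eta$-good} if $\xi\leq\eta$ on it.
On such a block there is a single $\sigma$ such that
$\Phi=\psi_\sigma$ and
\begin{equation}
  \label{eq:ordered}
  |\omega_\gamma-\omega^\sigma_\gamma|\leq\eta
  \quad\text{for all sites $\gamma$ of the block.}
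\end{equation}
The next lemma is deterministic. It says that a low eigenvalue
requires a large ordered region.

\begin{Le}
  \label{le:vol}
  Fix $\delta\in(0,1)$, $M\geq1$ and an even integer $\ell_0$. There
  is $T\geq1$ such that the following holds for all small $\eps$. If
  $L\leq2M\eps^{-1/2}$ is a multiple of $\ell_0$ and
  $E_L(\omega)\leq E_*+\eps$, then the $T\eps$-good $\ell_0$-blocks in
  $\Lambda_L$ have total volume at least
  $(1-\delta)\kappa\eps^{-d/2}$.
\end{Le}
\begin{proof}
  Otherwise, for each $n\geq2$ there is a counterexample with $T=n$
  and $\eps=\eps_n\leq n^{-2}$. Denote its cube, weight and potential
  by $\Lambda_{L_n}$, $\Phi_n$ and $\xi_n$. Set $\eta_n=n\eps_n$ and
  $R_n=\eps_n^{-1/2}$. Write the normalized real ground state as
  $\Phi_ng_n$, extended by zero. Since $\xi_n$ is uniformly bounded,
  \eqref{eq:red} gives
  \begin{equation}
    \label{eq:apriori}
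    \int\frac{\Phi_n^2|\nabla g_n|^2}{1+C\xi_n}\leq\eps_n,\qquad
    \int\big(|\nabla g_n|^2+\xi_ng_n^2\big)\leq C\eps_n .
  \end{equation}
  The functions $u_n=R_n^{d/2}g_n(R_n\,\cdot)$ are therefore bounded
  in $H^1(\R^d)$, and they are supported in a fixed ball. Along a
  subsequence, they converge to some $u$, weakly in $H^1$ and strongly
  in $L^2$. Let $\Omega=\{u\neq0\}$.

  \emph{The support of $u$.} Fix an even $\ell$. Let $U_n^\ell$ be the
  union of the $\eta_n$-good $\ell$-blocks that meet $\Lambda_{L_n}$,
  scaled by $1/R_n$. A block $B$ that is not good contains a cell
  $C_\gamma$ on which $\xi_n>\eta_n$. By the Poincar\'e inequality,
  \[
  \int_Bg_n^2\leq C_\ell\Big(\int_{C_\gamma}g_n^2+\int_B|\nabla g_n|^2\Big)
  \leq C_\ell\int_B\Big(\frac{\xi_n}{\eta_n}g_n^2+|\nabla g_n|^2\Big).
  \]
  Summing over these blocks, we obtain
  \begin{equation}
    \label{eq:bad}
    \int_{\R^d\setminus U_n^\ell}u_n^2\leq C_\ell\,(n^{-1}+\eps_n)\to0 .
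  \end{equation}
  Hence $\int_{\R^d\setminus U_n^\ell}u^2\to0$. As $\Omega$ has finite
  measure, it follows that
  \begin{equation}
    \label{eq:fill}
    |\Omega\setminus U_n^\ell|\to0\quad\text{for every even }\ell .
  \end{equation}
  Taking $\ell=\ell_0$ gives $|\Omega|\leq(1-\delta)\kappa$.

  \emph{The norm of $u$.} On a good $\ell_0$-block $B$, the function
  $\Phi_n^2$ has mean one. So
  $|\int_B(\Phi_n^2-1)g_n^2|\leq C\int_B|\nabla(g_n^2)|$.
  By~\eqref{eq:apriori}, the sum of these terms is $O(\eps_n^{1/2})$.
  Together with~\eqref{eq:bad} and $\|\Phi_ng_n\|=1$, this gives
  $\|u\|=1$.

  \emph{The energy of $u$.} Fix $t\in(0,1)$ and take $\ell$ as in
  Lemma~\ref{le:cell}. Let $Z_n$ be the function that equals, on each
  scaled $\ell$-block, the mean of $\nabla u_n$ over that block. By
  Lemma~\ref{le:cell} and~\eqref{eq:apriori},
  \[
  t\int_{U_n^\ell}AZ_n\cdot Z_n\leq1+C\eta_n .
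  \]
  The mesh $\ell/R_n$ tends to zero, so $Z_n\rightharpoonup\nabla u$
  in $L^2$. By~\eqref{eq:fill},
  \[
  \mathbf 1_{\Omega\cap U_n^\ell}Z_n\rightharpoonup
  \mathbf 1_\Omega\nabla u=\nabla u .
  \]
  Weak lower semicontinuity gives $t\int A\nabla u\cdot\nabla u\leq1$.
  Letting $t\to1$, we get $\int A\nabla u\cdot\nabla u\leq1$.

  Finally, the Faber--Krahn inequality, after the change of variables
  $x=A^{1/2}y$, reads
  \[
  \int A\nabla u\cdot\nabla u\geq(\kappa/|\Omega|)^{2/d}\,\|u\|^2 .
  \]
  Hence $|\Omega|\geq\kappa$, a contradiction.
\end{proof}

We now prove the first inequality of Theorem~\ref{th:main}. Fix
$\delta\in(0,1/3)$. Choose $M\geq1$ with $C_dM^{-2}\leq\delta/2$, and
then an even $\ell_0$ with
\[
\ell_0^{-d}\leq\delta,\qquad(2M/\ell_0)^d\leq\delta\kappa .
\]
Let $T$ be given by Lemma~\ref{le:vol}. Put $\eps'=(1+\delta)\eps$,
$R=(\eps')^{-1/2}$ and $\bar h=h(T\eps')$. For small $\eps$, choose a
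multiple $L$ of $\ell_0$ in $[MR,2MR]$. By~\eqref{eq:br},
\[
N(E_*+\eps)\leq C\,\PP(E_L<E_*+\eps').
\]

If $E_L<E_*+\eps'$, then by Lemma~\ref{le:vol} at least
$(1-\delta)\kappa(R/\ell_0)^d$ of the $\ell_0$-blocks in $\Lambda_L$
satisfy~\eqref{eq:ordered} with $\eta=T\eps'$, each for some $\sigma$.
For distinct blocks these events are independent. Since
$\bar h\geq d\log2$, each has probability at most
\[
2^de^{-\ell_0^d\bar h}\leq e^{-(1-\delta)\ell_0^d\bar h}.
\]
The number of sets of blocks in $\Lambda_L$ is
$2^{(L/\ell_0)^d}\leq e^{\delta\kappa R^d\bar h}$. Therefore
\[
-\log N(E_*+\eps)\geq
(1-3\delta)(1+\delta)^{-d/2}\,\kappa\,\eps^{-d/2}h(2T\eps)-C .
\]
As $\delta$ is arbitrary, Theorem~\ref{th:main} is proved.\qed

\section{Proof of Theorem~\ref{th:red}}
\label{sec:red}
We first treat the case $p=0$, $q=q_0$, by cutting the form into
Neumann forms on the cells, as in~\cite{BLS1,KN1}. The general case is
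then obtained by perturbation.

\subsection{One cell}
\label{sec:one}
Write $v_a=q_0(\cdot-a)$, and let $e_*$ be the value of $e$ on $\cC$.
By~\eqref{eq:mono},
\begin{equation}
  \label{eq:lin}
  e(a)-e_*\geq c\operatorname{dist}(a,\cC)\quad\text{for }a\in[-m,m]^d .
\end{equation}
Even reflection turns the Neumann problem on $C_0$ into a periodic
one. By elliptic regularity and the Harnack inequality, $\varphi_a$,
$1/\varphi_a$ and $\nabla\varphi_a$ are thus uniformly bounded. Since
$e(a)$ is simple and $q_0$ is smooth, $a\mapsto\varphi_a$ is a $C^1$
map into $C^1(\overline{C_0})$.

Write $\phi_\gamma=\varphi_{\omega_\gamma}(\cdot-\gamma)$. For
$f\in H^1(C_\gamma)$, the ground state representation gives
\[
\fq_\gamma:=\int_{C_\gamma}\Big(|\nabla f|^2+
\big(v_{\omega_\gamma}(\cdot-\gamma)-e_*\big)|f|^2\Big)
=\fk_\gamma+\fp_\gamma,
\]
where
\[
\fk_\gamma=\int_{C_\gamma}\phi_\gamma^2\,|\nabla(f/\phi_\gamma)|^2\geq0,
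\qquad
\fp_\gamma=(e(\omega_\gamma)-e_*)\int_{C_\gamma}|f|^2\geq0 .
\]
For $f\in H^1(\R^d)$ one has
$\langle f,(H_\omega-e_*)f\rangle=\sum_\gamma\fq_\gamma$.

Let $c_\gamma$ be the mean of $f/\phi_\gamma$ on $C_\gamma$. By the
Poincar\'e inequality and the trace theorem,
\begin{equation}
  \label{eq:poin}
  \|f-c_\gamma\phi_\gamma\|_{H^1(C_\gamma)}^2+
  \|f-c_\gamma\phi_\gamma\|_{L^2(\partial C_\gamma)}^2\leq C\fk_\gamma .
\end{equation}
If $C_\beta$ and $C_\gamma$ share a face, comparing the traces of $f$
on it gives $|c_\gamma|^2\leq C(|c_\beta|^2+\fk_\beta+\fk_\gamma)$.
Hence, if $X$ is a cube made of cells and $C_\beta\subset X$, then
\begin{equation}
  \label{eq:transfer}
  \|f\|_{H^1(X)}^2\leq C_X\Big(\|f\|_{L^2(C_\beta)}^2+
  \sum_{\gamma\in X}\fk_\gamma\Big),
\end{equation}
where $C_X$ depends on $X$ only through its size.

\subsection{Two cells}
\label{sec:two}
We use two observations. Let $a$ and $b$ be interior points of $\cG$
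with $e(a)=e(b)$, and suppose that $\varphi_a=t\varphi_b$ on one face
of $C_0$. The difference $\varphi_a-t\varphi_b$ solves
$-\Delta w=e(a)w$ in a thin collar along $\partial C_0$, and has zero
Cauchy data on that face. The collar is connected because $d\geq2$. By
analyticity,
\begin{equation}
  \label{eq:collar}
  \varphi_a=t\varphi_b\quad\text{near }\partial C_0 .
\end{equation}

The second observation is that $\nabla e(a)$ is determined by $e(a)$
and the values of $\varphi_a$ in the collar. Let $Y(x)=y+Sx$, where
$S$ is an antisymmetric matrix. The eigenvalue equation gives
\[
v_a\,Y\cdot\nabla(\varphi_a^2)=\operatorname{div}
\Big(2(Y\cdot\nabla\varphi_a)\nabla\varphi_a+
\big(e(a)\varphi_a^2-|\nabla\varphi_a|^2\big)Y\Big).
\]
Assume that $S=0$ or that $q_0$ is radial, so that
$Y\cdot\nabla v_a=Y(a)\cdot\nabla v_a$. Integrate over a cube $C'$
slightly smaller than $C_0$, with outer normal $\nu$, and use the
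formula $\nabla e(a)=-\int(\nabla v_a)\varphi_a^2$. This gives
\begin{equation}
  \label{eq:flux}
  Y(a)\cdot\nabla e(a)=\int_{\partial C'}
  \Big(2(Y\cdot\nabla\varphi_a)\,\partial_\nu\varphi_a+
  \big(e(a)\varphi_a^2-|\nabla\varphi_a|^2\big)\,Y\cdot\nu\Big).
\end{equation}

The next lemma is a form of the matching condition found
in~\cite{BLS2} for $r<1/4$.

\begin{Le}
  \label{le:two}
  If $\beta=\gamma+\mathbf e_j$ and $s_\beta\neq s_\gamma$, then, for
  all $f\in H^1(\R^d)$,
  \[
  \|f\|^2_{L^2(C_\gamma\cup C_\beta)}\leq C(\fq_\gamma+\fq_\beta).
  \]
\end{Le}
\begin{proof}
  Put $a=\omega_\gamma$ and $b=\tau_j\omega_\beta$.
  By~\eqref{eq:phase}, the pair $(a,b)$ lies in the compact set of
  pairs for which some corner closest to $a$ differs from some corner
  closest to $b$. The lowest Neumann eigenvalue on the union of the
  two cells is continuous in $(a,b)$ and at least $e_*$. It is enough
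  to show that it does not equal $e_*$ on this set.

  Suppose it does. Then the ground state has
  $\fq_\gamma=\fq_\beta=0$. So $a$ and $b$ are corners, necessarily
  distinct, and $\varphi_a=t\varphi_b$ on the face $\{x_j=1/2\}$ for
  some $t>0$.

  If $m<1/2-r$, then~\eqref{eq:collar} and~\eqref{eq:flux} with $S=0$
  give $\nabla e(a)=t^2\nabla e(b)$. By~\eqref{eq:mono}, the
  coordinates of $a$ and $b$ have the same signs. So $a=b$, a
  contradiction.

  Now let $m=1/2-r$ and $r<1/4$. The boxes $B_a=a+[-r,r]^d$ and
  $B_b=b+[-r,r]^d$ are disjoint and sit in two corners of $C_0$. The
  set $C_0\setminus(B_a\cup B_b)$ is star-shaped and reaches the
  center of each face. So $\varphi_a=t\varphi_b$ on it, as
  for~\eqref{eq:collar}. The function equal to $\varphi_a$ outside
  $B_a$ and to $t\varphi_b$ outside $B_b$ is then a positive Neumann
  eigenfunction of $-\Delta$. Thus $e_*=0$ and $\varphi_a$ is constant
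  outside $B_a$.

  It follows that $\varphi_a$ satisfies the Neumann condition on every
  face of $B_a$. Being positive, it is the Neumann ground state on
  $B_a$, so it is even about $a$ in each coordinate. Of two opposite
  faces of $B_a$, one borders $C_0\setminus B_a$. Hence $\varphi_a$ is
  constant on $\partial B_a$. Extending it by this constant, we get a
  positive solution of $(-\Delta+q_0)\varphi=0$ on $\R^d$ that is
  constant outside $[-r,r]^d$. Then $e\equiv0$, contrary to (H.1).
\end{proof}

\subsection{The symmetric case}
Define
\[
\cE(g)=\int\xi\,\big(|g|^2+|\nabla g|^2\big)
=\sum_\beta D_\beta\,\|g\|^2_{H^1(X_\beta)},
\]
where $X_\beta$ is the cube made of the cells $C_\gamma$ with
$|\gamma-\beta|_\infty\leq n_0$.

\begin{Le}
  \label{le:sym}
  If $p=0$ and $q=q_0$, there are $c_1,C_1>0$ such that
  \[
  Q(g)\geq\int\frac{\Phi^2|\nabla g|^2}{1+C_1\xi}+c_1\,\cE(g).
  \]
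\end{Le}
\begin{proof}
  On adjacent cells, the functions
  $\varphi_{\omega^\sigma_\gamma}(\cdot-\gamma)$ are mirror images of
  each other. They glue to a positive periodic solution at energy
  $e_*$. Hence $E_*=e_*$, and this solution is $\psi_\sigma$. With
  $f=\Phi g$, we have $Q(g)=\sum_\gamma(\fk_\gamma+\fp_\gamma)$.

  We claim that
  \[
  D_\beta\|f\|^2_{H^1(X_\beta)}\leq
  C\Big(\fp_\beta+D_\beta\sum_{\gamma\in X_\beta}\fq_\gamma\Big).
  \]
  If the phase is constant next to $\beta$, this follows
  from~\eqref{eq:transfer} and~\eqref{eq:lin}. Otherwise $X_\beta$
  contains two adjacent cells with different phases, and it follows
  from~\eqref{eq:transfer} and Lemma~\ref{le:two}. Since $\xi$ is
  bounded, summing over $\beta$ gives
  \[
  \cE(g)\leq C_2\sum_\gamma(\fp_\gamma+\xi_\gamma\fk_\gamma).
  \]
  Choose $c_1>0$ so that $2c_1C_2(1+\xi)\leq1/2$ everywhere and for
  all $\omega$. Then
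  \begin{equation}
    \label{eq:step}
    Q(g)\geq2c_1\cE(g)+\sum_\gamma(1-2c_1C_2\xi_\gamma)\,\fk_\gamma .
  \end{equation}

  On $C_\gamma$, let $w=\Phi/\phi_\gamma$. Then
  \[
  \fk_\gamma=\int_{C_\gamma}\Phi^2\,|\nabla g+g\nabla\log w|^2,
  \qquad|\nabla\log w|\leq CD_\gamma\leq C\xi_\gamma .
  \]
  Indeed, either $D_\gamma\geq1$, or
  $\Phi=\varphi_{\bar\omega_\gamma}(\cdot-\gamma)$ on $C_\gamma$ and
  we use the regularity of $a\mapsto\varphi_a$. Apply the inequality
  $|x+y|^2\geq(1+t)^{-1}|x|^2-t^{-1}|y|^2$ with $t=M\xi_\gamma$. We
  obtain
  \[
  \fk_\gamma\geq\int_{C_\gamma}\frac{\Phi^2|\nabla g|^2}{1+M\xi}
  -\frac CM\int_{C_\gamma}\xi|g|^2 ,
  \]
  which also holds when $\xi_\gamma=0$. Take $M$ with $C/M\leq c_1$
  and insert this in~\eqref{eq:step}. The lemma follows, because
  $1-x\geq(1+2x)^{-1}$ on $[0,1/2]$ and $\xi$ is bounded.
\end{proof}

\subsection{The general case}
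We mark with a superscript $0$ the objects attached to $p=0$ and
$q=q_0$. The potential $\xi$ and the form $\cE$ do not depend on
$(p,q)$. Here $o(1)$ denotes a quantity that tends to zero with
$\delta_0$, uniformly in $\omega$ and $g$.

The lowest eigenvalue of $H_{\omega^\sigma}$ on $\R^d/2\Z^d$ is simple
and isolated. By perturbation theory and elliptic regularity,
$E_*=e_*+o(1)$ and $\|\psi_\sigma-\psi_\sigma^0\|_{C^1}=o(1)$. Using
the equation for $\psi_\sigma$, we get
\begin{equation}
  \label{eq:close}
  \|\Phi-\Phi^0\|_{C^1}+\|\Delta\Phi-\Delta\Phi^0\|_\infty=o(1).
\end{equation}
An integration by parts gives
\[
Q(g)=\int\Phi^2|\nabla g|^2+P(g),\qquad P(g)=\int(W_1+W_2)|g|^2,
\]
where
\begin{align*}
  W_1&=\Phi\,(H_{\bar\omega}-E_*)\Phi,\\
  W_2&=\Phi^2\sum_\beta\big(q(\cdot-\beta-\omega_\beta)
  -q(\cdot-\beta-\bar\omega_\beta)\big).
\end{align*}
We claim that
\begin{equation}
  \label{eq:P}
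  |P(g)|\leq C\cE(g),\qquad|P(g)-P^0(g)|\leq o(1)\,\cE(g).
\end{equation}

If $\xi_\gamma<1$, then on $C_\gamma$ we have $\Phi=\psi_{s_\gamma}$,
and the potential of $H_{\bar\omega}$ is that of
$H_{\omega^{s_\gamma}}$. So $W_1$ and $W_1^0$ vanish where $\xi<1$.
With~\eqref{eq:close}, this gives $|W_1|\leq C\xi$ and
$|W_1-W_1^0|\leq o(1)\xi$.

To treat $W_2$, let $v$ be bounded and supported in $[-\rho,\rho]^d$,
and let $F\in W^{1,1}(\R^d)$. Moving the translation onto $F$, we get
\[
\Big|\int\big(v(\cdot-\beta-\omega_\beta)
-v(\cdot-\beta-\bar\omega_\beta)\big)F\Big|
\leq\|v\|_\infty\,D_\beta\int_{X_\beta}|\nabla F| .
\]
For the first bound in~\eqref{eq:P}, apply this with $v=q$ and
$F=\Phi^2|g|^2$. For the second, apply it with $v=q-q_0$ and the same
$F$, and then with $v=q_0$ and $F=(\Phi^2-(\Phi^0)^2)|g|^2$. Summing
over $\beta$ proves~\eqref{eq:P}.

The first bound in~\eqref{eq:P} gives the upper bound
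in~\eqref{eq:red}. For the lower bound, write
\[
Q(g)-\int\frac{\Phi^2|\nabla g|^2}{1+C_1\xi}
=P(g)+\int\frac{C_1\xi}{1+C_1\xi}\,\Phi^2|\nabla g|^2 .
\]
By~\eqref{eq:close} and~\eqref{eq:P}, the right hand side differs from
its value for $p=0$, $q=q_0$ by at most $o(1)\cE(g)$. By
Lemma~\ref{le:sym}, it is at least $c_1\cE(g)/2$ when $\delta_0$ is
small. Theorem~\ref{th:red} is proved.\qed

\section{Proof of Theorem~\ref{th:exp}}
There may now be infinitely many optimal configurations, so we do not
construct a weight $\Phi$. We compare $H_\omega-e_*$ with a discrete
kinetic energy in each coordinate direction separately.

We keep the notation $\varphi_a$, $\fq_\gamma$, $\fk_\gamma$,
$\fp_\gamma$, $c_\gamma$ of section~\ref{sec:one}. The
estimates~\eqref{eq:poin} and~\eqref{eq:transfer} use only that the
$v_a$ are uniformly bounded, so they hold in cases (A) and (B). In
particular, $H_\omega\geq e_*$.

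\subsection{A Sobolev inequality}
Fix a direction $j$ and a row of cells $C_{\gamma+i\mathbf e_j}$,
$i\in\Z$. For $f\in H^1(\R^d)$, write
$\fq_i=\fq_{\gamma+i\mathbf e_j}$, and let $F_i$ be the mean of $f$ on
the face between the cells $i$ and $i+1$.

\begin{Le}
  \label{le:row}
  One has $|F_{i+1}-F_{i-1}|^2\leq C(\fq_i+\fq_{i+1})$.
\end{Le}
\begin{proof}
  In case (A), $\varphi_a$ is even in each coordinate, so its means on
  opposite faces agree. Then~\eqref{eq:poin} gives the stronger bound
  \begin{equation}
    \label{eq:rowA}
    |F_i-F_{i-1}|^2\leq C\fq_i .
  \end{equation}

  Consider case (B). Normalize $\varphi_a$ to have mean one on the
  face $\Gamma=\{x_j=1/2\}$ of $C_0$. Let $\vartheta_a\in L^2(\Gamma)$
  be its trace on $\Gamma$, and let $\alpha(a)$ be its mean on the
  opposite face. We show that
  \[
  \Theta:\ a\mapsto(\vartheta_a,e(a))
  \]
  is an injective immersion on the interior of $\cG$ minus the origin.
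  On this set $\nabla e\neq0$, by~\eqref{eq:mono}.

  Suppose $\Theta(a)=\Theta(b)$. By~\eqref{eq:collar}
  and~\eqref{eq:flux}, there is $t>0$ such that
  \[
  Y(a)\cdot\nabla e(a)=t^2\,Y(b)\cdot\nabla e(b)
  \quad\text{for all }Y(x)=y+Sx .
  \]
  Taking $S=0$ gives $\nabla e(a)=t^2\nabla e(b)$. Taking $y=0$ then
  gives $S(a-b)\cdot\nabla e(a)=0$ for all antisymmetric $S$. So
  $a-b=s\nabla e(a)$ for some $s\in\R$. By~\eqref{eq:mono}, $a_k$ and
  $b_k$ have the same sign or both vanish, for every $k$. If $s>0$,
  then $|a_k|<|b_k|$ whenever $a_k\neq0$, and so $e(a)>e(b)$. If
  $s<0$, then $e(a)<e(b)$ in the same way. Hence $s=0$ and $a=b$.

  Suppose next that the derivative $\partial_\zeta\Theta(a)$ in the
  direction $\zeta\in\R^d$ vanishes. Then $\zeta\cdot\nabla e(a)=0$,
  and $\partial_\zeta\varphi_a=s\varphi_a$ on $\Gamma$ for some $s$,
  where the derivative acts on $a$. The argument
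  for~\eqref{eq:collar} shows that this identity holds near
  $\partial C_0$. Differentiating~\eqref{eq:flux}, we get
  \[
  \partial_\zeta\big(Y(a)\cdot\nabla e(a)\big)=2s\,Y(a)\cdot\nabla e(a).
  \]
  Taking $S=0$ gives $\partial_\zeta\nabla e=2s\nabla e$ at $a$.
  Taking $y=0$ then gives $S\zeta\cdot\nabla e(a)=0$ for all
  antisymmetric $S$. So $\zeta$ is both parallel and orthogonal to
  $\nabla e(a)$, and $\zeta=0$.

  Since $K\neq\{0\}$, we have $e(0)>e_*$. The compact set
  \[
  K_1=\{a\in K:\ 2e(a)\leq e(0)+e_*\}
  \]
  avoids the origin. Hence $|a-b|\leq C\|\Theta(a)-\Theta(b)\|$ for
  $a,b\in K_1$.

  Let $a$ be the displacement in cell $i$, and $b\in K$ the image
  under $\tau_j$ of the displacement in cell $i+1$. Put
  $\Xi=(\fq_i+\fq_{i+1})^{1/2}$. Apply~\eqref{eq:poin} in cell $i$,
  and in cell $i+1$ after reflecting it across the common face. This
  gives
  \begin{gather*}
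    |F_{i-1}-\alpha(a)F_i|+|F_{i+1}-\alpha(b)F_i|
    +|F_i|\,\|\vartheta_a-\vartheta_b\|\leq C\,\Xi,\\
    |F_i|^2\big(e(a)+e(b)-2e_*\big)\leq C\,\Xi^2 .
  \end{gather*}
  If $a,b\in K_1$, it follows that
  $|F_i|\,\|\Theta(a)-\Theta(b)\|\leq C\,\Xi$. Otherwise
  $|F_i|\leq C\,\Xi$. In both cases
  \begin{equation}
    \label{eq:rowB}
    |F_i|\,|a-b|\leq C\,\Xi .
  \end{equation}
  Since $\alpha$ is Lipschitz, the lemma follows.
\end{proof}

\begin{Le}
  \label{le:sob}
  Let $f\in H^1(\R^d)$ have compact support, with $\|f\|=1$ and
  $\sum_\gamma\fq_\gamma\leq\eps\leq1$. Then, for every finite set
  $S\subset\Z^d$,
  \[
  \sum_{\gamma\in S}\|f\|^2_{L^2(C_\gamma)}\leq C\,(\#S)^{1/d}\,\eps^{1/2}.
  \]
\end{Le}
\begin{proof}
  Let $b_\gamma=\|f\|^2_{L^2(C_\gamma)}$, written $b_i$ along a row.
  By~\eqref{eq:poin},
  \[
  b_i\leq C(|F_i|^2+\fq_i),\qquad|F_i|^2\leq C(b_i+\fq_i).
  \]
  We telescope $|F_i|^2$ in steps of two. Lemma~\ref{le:row} and the
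  Cauchy--Schwarz inequality give
  \[
  \max_ib_i\leq C\Big(\sum_i\fq_i\Big)^{1/2}
  \Big(\sum_i(b_i+\fq_i)\Big)^{1/2}.
  \]
  By Cauchy--Schwarz again, the sum of these maxima over all rows of
  direction $j$ is at most $C\eps^{1/2}$. This holds for each $j$. The
  Loomis--Whitney inequality~\cite{LW}, in its functional form, bounds
  $\|b\|_{\ell^{d/(d-1)}}$ by the geometric mean of these $d$ sums.
  H\"older's inequality concludes the proof.
\end{proof}

\subsection{The first alternative}
Assume that all the Neumann ground state energies equal $e_*$. The
positive Neumann ground state $f$ on $\Lambda_L$ then has
$\fq_\gamma=0$ in every cell of $\Lambda_L$.

In case (B), \eqref{eq:rowB} would give $a=b$ for all $a,b\in K$. This
is impossible, since $K$ is symmetric and differs from $\{0\}$.

In case (A), \eqref{eq:rowA} shows that $F_i$ is constant along each
row of $\Lambda_L$. Hence $c_\gamma\leq Cc_\beta$ for two cells of one
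row. Any two cells are joined by at most $d$ rows, so
$\sup f\leq C\inf f$, uniformly in $L$ and $\omega$. For
$g\in H^1_0(\Lambda_L)$,
\[
\langle fg,(H_\omega-e_*)fg\rangle=\int f^2|\nabla g|^2 .
\]
By the min-max principle, the eigenvalues of $H_{\omega,L}-e_*$ are
within constant factors of those of the Dirichlet Laplacian on
$\Lambda_L$. Letting $L\to\infty$ proves the first alternative.

\subsection{The second alternative}
Repeated reflection of $\varphi_{a_*}$ gives a positive periodic
solution $\psi$ at energy $e_*$, for a configuration $\omega^*$ with
values in $\cC_*$. Suppose that
$\|v_{\omega_\gamma}-v_{\omega^*_\gamma}\|_\infty\leq\eps/2$ at all
sites of $\Lambda_L$. Test $H_{\omega,L}$ on the product of $\psi$ and
the ground state of the Dirichlet Laplacian. This gives
$E_L\leq e_*+\eps/2+CL^{-2}$. Taking $L$ of order $\eps^{-1/2}$
in~\eqref{eq:br}, we obtain
\[
-\log N(e_*+\eps)\leq C\eps^{-d/2}h_*(\eps).
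\]
In particular, $\inf\Sigma=e_*$.

For the opposite bound, note that by assumption some configuration has
Neumann ground state energy above $e_*$ on some cube $\Lambda_k$. By
continuity, there is $c_0>0$ such that this energy exceeds $e_*+c_0$
with positive probability. Let $\ell$ be an even multiple of $k$, and
tile each $\ell$-block by translates of $\Lambda_k$. Call the block
\emph{free} if this event occurs in none of the tiles. Distinct blocks
are free independently, with a probability $\pi_\ell$ that tends to
zero as $\ell\to\infty$. If a block $B$ is not free,
\eqref{eq:transfer} gives
\begin{equation}
  \label{eq:notfree}
  \|f\|_{L^2(B)}^2\leq C_\ell\sum_{\gamma\in B}\fq_\gamma .
\end{equation}

For small $\eps$, let $L$ be a multiple of $\ell$ in
$[\eps^{-1/2},2\eps^{-1/2}]$, and let $n=(L/\ell)^d$. Suppose that
$E_L<e_*+(1+C_d)\eps$, and let $f$ be the normalized ground state.
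By~\eqref{eq:notfree}, the free blocks carry at least half of
$\|f\|^2$ when $\eps$ is small. By Lemma~\ref{le:sob}, their volume is
at least $c\,\eps^{-d/2}$. So at least $c_2n$ of the $n$ blocks in
$\Lambda_L$ are free, where $c_2>0$ does not depend on $\ell$.

Now fix $\ell$ so large that $\pi_\ell^{c_2}\leq1/4$.
By~\eqref{eq:br},
\[
N(e_*+\eps)\leq C\,2^n\pi_\ell^{c_2n}\leq C\,2^{-n}
\leq e^{-c\,\eps^{-d/2}}
\]
for small $\eps$. Theorem~\ref{th:exp} is proved.\qed

\end{document}
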